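\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\Ex}{\mathrm{Ex}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Bounded Polarisations of Calabi-Yau Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Calabi-Yau orbifold, and more generally every klt Calabi-Yau variety, has a resolution with a rational polarisation whose volume, adjoint volume and singularities are bounded in terms of the dimension alone. A divisor in the polarising class vanishes along any valuation to order at most a constant times the log discrepancy. Along a twisted sector the bound is a constant times the degree shifting number. The polarisation comes from a linear system which is approximately centred at its own Wronskian.
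\end{abstract}

\tableofcontents

\section{Introduction}

The Hodge numbers of an orbifold count the cohomology of its twisted sectors together with that of the underlying variety. Poddar [26] computed $h^{1,1}_{orb}$ and its mirror partner for Calabi-Yau hypersurfaces in simplicial Fano toric varieties, and matched them with Hodge numbers of crepant resolutions. Yasuda [31] and Lupercio and Poddar [22] then settled the comparison in general by motivic integration. From that point of view a twisted sector is a valuation of the function field, and its degree shifting number is a log discrepancy.

It is not known which numbers occur. Toric hypersurfaces give finitely many in each dimension, and the finiteness question of Reid and Yau asks whether this is typical. The classical approach is to look for a polarisation of bounded degree. Given an integral one, Birkar's theorems [4], [5] bound the variety and the singularities of its linear systems. But K3 surfaces have no integral polarisation of bounded degree, and for strict Calabi-Yau manifolds the existence of one is open.

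Polarisations normalised by their volume have recently been used as a substitute. Seshadri constants enter the recent work on the index conjecture; see [25], [28]. The closest result to ours is due to Xu [30]. For smooth varieties with numerically trivial canonical class, he bounds normalised Seshadri constants from below outside a set of codimension two. He deduces bounds for the Picard number and all $h^{p,1}$, and for all Betti numbers up to dimension four. The remaining Hodge numbers involve valuations centred in higher codimension, such as twisted sectors of larger degree shift, and estimates outside a set of codimension two do not control these.

In this paper we control all valuations at once, in every dimension and for arbitrary klt singularities. We show that there is a constant $C$, depending only on $n$, with the following property. Every $n$-dimensional Calabi-Yau variety $X$ has a resolution $Y$, with reduced exceptional divisor $\Ex$, and an ample $\qq$-divisor $H$ on $Y$ such that
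$$H^n\ge 1/C,\qquad \vol(K_Y+\Ex+H)\le C,\qquad \ord_E\Gamma\le C\,A_X(E)$$
for every effective $\Gamma\equiv H$ and every prime divisor $E$ over $X$. Here $A_X$ is the log discrepancy. This is Theorem 5. It is a birational Calabi-Yau counterpart of Birkar's bound for singularities of linear systems [4], and it assumes no bound on a degree or an index. Our aim was to bound all orbifold Hodge numbers. We do not achieve that, and we say in section 5.5 what is missing.

The Wronskian of a linear system is singular wherever some member is very singular. When the canonical class is trivial, the normalised Wronskian lies in the original class, so one can look for a fixed point. At a fixed point no member is much more singular than the centre of the system. The space of divisors is not compact in the relevant norm, and we get around this by working over a finite field.

Wronskians are classical, and their use with the theorem of Campana and P\u{a}un [10] is in the spirit of Viehweg's determinant arguments. The fibrations in section 4.3 come from the method of Ein, K\"uchle and Lazarsfeld [12], Hwang and Keum [18] and Nakamaye [23]. The approximation by multiplier ideals is Demailly's [11], and the passage to finite fields is modelled on Ax [1]. No result of [25], [28] or [30] is used in the proofs.

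Section 2 recalls how twisted sectors give valuations, and section 3 collects the birational geometry we need. In section 4 we study Wronskians. In section 5 we construct the fixed point, deduce the main results and work out an example.

\section{Orbifolds}

\subsection{Calabi-Yau varieties and valuations}

We work over $\cc$. Divisors have rational coefficients.

\medskip
\noindent\textbf{Definition}: A \emph{Calabi-Yau variety} is a normal projective variety $X$ with klt singularities and $K_X\equiv 0$. It is a \emph{Calabi-Yau orbifold} if it has only quotient singularities.
\medskip

Let $n=\dim X\ge 1$. We have $K_X\sim_\qq 0$ by [24, V.4.9]. A small $\qq$-factorialisation [6] changes no log discrepancy, so we assume that $X$ is $\qq$-factorial. For a prime divisor $E$ over $X$ we write $A(E)>0$ for its log discrepancy. For divisors $D,D'$ on $X$, the inequality
$$D'\ge D-tA$$
means that $\ord_E D'\ge \ord_E D-tA(E)$ for every $E$ over $X$.

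A \emph{model} is a projective log resolution $\pi:Y\to X$ of $X$ and of the divisors under discussion. We write $\Ex$ for its reduced exceptional divisor and $\tilde D$ for the strict transform of $D$. If $\Sigma\ge \Ex$ is a reduced simple normal crossing (snc) divisor, then
$$K_Y+\Sigma\sim_\qq A_\Sigma:=\sum_{E\subset\Sigma}A(E)E .$$
Since $(Y,\Sigma)$ is log canonical,
\begin{equation}\label{lc}
\ord_E A_\Sigma\le A(E)\quad\mbox{for every $E$ over $X$.}
\end{equation}
So an inequality $D'\ge D-tA$ with $t\ge0$ can be tested on the divisors of one model. It follows from simultaneous resolution over strata that it is a constructible condition in algebraic families.

\subsection{Twisted sectors}

Let $X$ be a Calabi-Yau orbifold, with charts $\cc^n/G$ where $G$ contains no reflections. Let $1\ne g\in G$ act diagonally with eigenvalues $e^{2\pi i a_j}$, $0\le a_j<1$. The degree shifting number of the twisted sector $X_{(g)}$ is $\iota_{(g)}=\sum a_j$. The monomial valuation with weights $a_j$ restricts to a valuation $v_g$ of $\cc(X)$. The ramification formula gives
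\begin{equation}\label{age}
v_g=c\ord_E,\qquad c\,A(E)=\iota_{(g)}
\end{equation}
for some $E$ over $X$ and some $c>0$; see [19]. So an estimate for all $E$ is in particular an estimate along every twisted sector.

\section{Facts from Birational Geometry}

\subsection{Volumes and multiplicities}

Let $Y$ be smooth and projective of dimension $n$. We write $H\preceq G$ if $G-H$ is pseudoeffective. This relation is preserved by pullback to a higher model and by restriction to a very general fibre of a morphism.

For a big divisor $G$, let $\mu(G)$ be the supremum of $\mult_x\Gamma$ over effective $\Gamma\sim_\qq G$, where $x$ is a very general point. On a point we put $\mu=0$. For a nef divisor $H$, let $\epsilon(H)$ be its Seshadri constant at a very general point. We use the following facts; see [21], and [13] for (b).

\begin{itemize}
\item[(a)] $\vol(G)\le\mu(G)^n$ and $\epsilon(H)^n\le H^n$.
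\item[(b)] If $\epsilon(H)>s>0$ with $s$ rational, then $kH$ generates $ks$-jets at a general point for large and divisible $k$.
\item[(c)] (Fujita) $\vol(G)$ is the supremum of $H^n$ over ample $H\preceq G$ on higher models. It is also the limit of the normalised self-intersections of the moving parts of $|mG|$.
\item[(d)] (Siu) If $H,H'$ are nef and $H$ is big, then $H'\preceq n\dfrac{H'\cdot H^{n-1}}{H^n}H$.
\item[(e)] ([7]) Let $T$ be the supremum of $\ord_E\Gamma$ over effective $\Gamma\sim_\qq G$. Let $S_m$ be the largest value of $\frac1{mN}\sum_i\ord_E s_i$ over bases $s_1,\dots,s_N$ of $H^0(mG)$. Then $\lim S_m\ge T/(n+1)$.
\end{itemize}

Put $c_1=2^{n+2}$.

\begin{lemma}\label{dom}
Let $G$ be big on a smooth projective variety of dimension $e\le n$. Let $H\preceq G$ be nef with $H^e\ge\vol(G)/4$. Then every nef $H'\preceq kG$ satisfies $H'\preceq c_1kH$.
\end{lemma}

\noindent\textbf{Proof} We have $(H+H'/k)^e\le\vol(2G)\le c_1H^e$. Hence $eH'\cdot H^{e-1}\le c_1kH^e$. Apply (d). \hfill$\Box$

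\subsection{Log canonical pairs}

We quote three results. In each of them $Y$ is smooth and projective and $\Sigma$ is a reduced snc divisor.

\begin{lemma}[{[17, Theorem 1.3]}]\label{hmx}
There is $0<v_n\le1$ such that $\vol(K_Y+\Sigma)\ge v_n$ whenever $1\le\dim Y\le n$ and $K_Y+\Sigma$ is big.
\end{lemma}

\begin{lemma}[{[10], [16], [8]}]\label{cp}
Let $\gamma$ be a movable curve class on $Y$. If $K_Y+\Sigma$ is pseudoeffective, every torsion-free quotient of $\Omega^1_Y(\log\Sigma)$ has nonnegative degree on $\gamma$. The maximal slope with respect to $\gamma$ is additive in reflexive tensor products. A divisor of nonnegative degree on all movable classes is pseudoeffective.
\end{lemma}

\begin{lemma}[{[9], [14]}]\label{wp}
Let $f:Y\to B$ be a surjective morphism to a smooth projective variety and let $0\le\Delta\le\Sigma$. Then $f_*\oo_Y(m(K_{Y/B}+\Delta))$ is weakly positive whenever $m>0$ and $m\Delta$ is integral.
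\end{lemma}

\subsection{Truncated linear systems}

Let $D$ be an effective divisor on the Calabi-Yau variety $X$ and let $t>0$ be rational.

\medskip
\noindent\textbf{Definition}: The \emph{truncated linear system} with centre $D$ is
$$|D|_t=\{D'\ge0:\ D'\sim_\qq D,\ D'\ge D-tA\}.$$

On a model put $\Delta_t=\Ex+\min(\tilde D/t,1)$, the minimum being taken coefficientwise, and
$$G_t(D)=tA_{\Ex}+\min(\tilde D,t)\ \sim_\qq\ t(K_Y+\Delta_t).$$
By (\ref{lc}), a rational function $\phi$ is a section of $mG_t(D)$ if and only if $D+\frac1m\divi\phi\in|D|_t$. So the sections of $G_t(D)$, and its invariants $\vol$ and $\mu$, do not depend on the model. On a higher model, $G_t(D)$ exceeds the pullback of the old divisor by an effective exceptional divisor. The same is true of $K_Y+\Ex$. We therefore change models without changing notation.

Note that $t(K_Y+\Ex)\preceq G_t(D)$ and $G_{kt}(kD)=kG_t(D)$. If $D$ is big then so is $G_t(D)$, because its support contains that of $\pi^*D$.

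\subsection{Approximation by divisors of bounded degree}

Fix an effective very ample Cartier divisor $L$ on $X$. Put $\deg D=D\cdot L^{n-1}$ and $d=\deg L$. Since $X$ is klt, there is an integer $c_X\ge1$ such that
\begin{equation}\label{cx}
D\le c_X\deg(D)\,A\quad\mbox{for all effective }D;
\end{equation}
see [7]. This constant depends on $X$ and will not appear in the final bounds.

Fix rational coordinates on $N^1(X)$ and let $|[D]|$ be the maximum norm of the class of $D$. Define
$$\|D\|=\max\Big\{|[D]|,\ \sup_E\frac{|\ord_ED|}{A(E)}\Big\}.$$

\begin{lemma}\label{net}
For each $\delta>0$ there is an integer $m>0$ with the following property. For every effective $D$ there is an effective Cartier divisor $\Gamma$ with $\|D-\Gamma/m\|\le\delta$. The same $m$ works after any extension of the ground field, and $\Gamma$ can be defined over the same extension as $D$.
\end{lemma}

\noindent\textbf{Proof} Let $\jj=\jj(X,mD)$ be the multiplier ideal and let $\mathfrak j$ be the Jacobian ideal of $X$. By subadditivity [27], $\mathfrak j^{k-1}\oo_X(-kmD)\subset\jj^k$ for divisible $k$. Together with the definition of $\jj$ this gives
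$$m\ord_ED-A(E)\le\ord_E\jj\le m\ord_ED+\ord_E\mathfrak j .$$
The ratio $\ord_E\mathfrak j/A(E)$ is bounded.

Choose a Cartier divisor $N$ such that the class of $N-mD$ lies in a fixed bounded subset of the ample cone. By Nadel vanishing and Castelnuovo-Mumford regularity, $\oo_X(N+nL)\otimes\jj$ is globally generated. Let $\Gamma$ be the divisor of a general section. On a model where $\jj$ is invertible, the moving part of $\Gamma$ is smooth and transversal to $\Ex$. So $0\le\ord_E\Gamma-\ord_E\jj\le A(E)$. Thus $\|mD-\Gamma\|$ is bounded independently of $m$ and $D$. The construction works over any extension field. \hfill$\Box$

\section{Wronskians}

A \emph{fibration} is a dominant rational map with irreducible general fibres. The base or the fibres may be points.

\subsection{The Wronskian along a fibration}

Let $Y$ be a model of $X$. Let $f:Y\to B$ be a morphism to a smooth projective variety which is a fibration with fibres of dimension $e\ge1$. Let $\mathcal T\subset T_Y(-\log\Ex)$ be the saturated subsheaf of vector fields tangent to the fibres.

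Let $s_1,\dots,s_N$ be sections of a line bundle $\mathcal L$ which are linearly independent over $\cc(B)$. Suppose that on a very general fibre no nonzero combination of them vanishes to order greater than $k$ at a very general point.

Outside a set of codimension two, choose local frames $\partial_1,\dots,\partial_e$ of $\mathcal T$ and local trivialisations of $\mathcal L$. Let $R_j\subset\cc(Y)^N$ be spanned by the rows $(\partial^\alpha s_1,\dots,\partial^\alpha s_N)$ with $|\alpha|\le j$. This space does not depend on the choices, and $R_k=\cc(Y)^N$ by assumption. Put $r_j=\dim R_j/R_{j-1}$ and $q=\sum jr_j\le kN$.

The determinants of the $N\times N$ matrices having $r_j$ rows of order $j$, for each $j$, depend only on the symbols of the operators used. So they are the components of a nonzero section
$$w(s_1,\dots,s_N)\quad\mbox{of}\quad\mathcal L^N\otimes\Big(\bigotimes_j\wedge^{r_j}S^j\mathcal T\Big)^\vee .$$
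We call it the \emph{Wronskian}. A change of the $s_i$ by a matrix over $\cc(B)$ multiplies $w$ by the determinant. So $w$ is a section of $\mathcal L^N\otimes\Lambda$, where $\Lambda$ is a saturated invertible subsheaf of the reflexive $q$-th tensor power of $\mathcal T^\vee$, and $\Lambda$ depends only on the $\cc(B)$-span of the $s_i$.

A logarithmic vector field does not lower the order along a component of $\Ex$. Along any other prime divisor it lowers the order by at most one. Hence
\begin{equation}\label{ordw}
\ord_Ew\ge\sum_i\ord_Es_i\ \mbox{ if }E\subset\Ex,\qquad
\ord_Ew\ge\sum_i\ord_Es_i-kN\ \mbox{ otherwise.}
\end{equation}

The sheaf $\mathcal T^\vee$ is the reflexive hull of a quotient of $\Omega^1_Y(\log\Ex)$ whose kernel is the saturation of $f^*\Omega^1_B$. So $c_1(\mathcal T^\vee)\preceq K_Y+\Ex-f^*K_B$. Let $\gamma$ be a movable class. By Lemma \ref{cp} all quotients of $\mathcal T^\vee$ have nonnegative degree. So $c_1(\mathcal T^\vee)\cdot\gamma$ is nonnegative and is an upper bound for the maximal slope of $\mathcal T^\vee$. Therefore $\Lambda\cdot\gamma\le kN\,c_1(\mathcal T^\vee)\cdot\gamma$. We have shown the following.

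\begin{lemma}\label{wr}
The Wronskian is a nonzero section of $\mathcal L^N\otimes\Lambda$ satisfying (\ref{ordw}), and $\Lambda\preceq kN(K_Y+\Ex-f^*K_B)$.
\end{lemma}

\subsection{Systems of small multiplicity}

Let $D$ be big and effective. Put $G=G_2(D)$ and suppose that $\mu(G)\le M$ for an integer $M$. Take finitely many prime divisors $E_j$ over $X$ and members $D_j\in|D|_2$. Put
$$b_j=\ord_{E_j}\Big(D+\frac{D_j-D}{n+1}\Big)-(M+2)A(E_j).$$
We want a single divisor which vanishes to order $b_j$ along every $E_j$. We may discard the $j$ with $b_j\le0$ and assume that the $E_j$ are distinct divisors on a model $Y$.

Apply Lemma \ref{wr}, with $B$ a point and $k=mM$, to a basis of the subspace $H^0(mG)$ of $H^0(m\pi^*D)$. The Wronskian is independent of the basis up to a scalar. So in (\ref{ordw}) we may use a different basis for each $E_j$. The coefficient of $E_j$ in $G$ lies between $0$ and $2A(E_j)$. By 3.1(e), for suitable bases, regarded as sections of $m\pi^*D$, we have
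$$\lim_m\frac1{mN}\sum_i\ord_{E_j}s_i\ \ge\ b_j+MA(E_j).$$
Also $\Lambda\preceq mNM\,A_{\Ex}$, and $A(E_j)=1$ if $E_j$ is not exceptional. Divide the divisor of $w$ by $mN$ and let $m\to\infty$. We find that
$$\pi^*D-\sum_jb_jE_j+M\sum_{E\subset\Ex,\ E\notin\{E_j\}}A(E)E$$
is pseudoeffective. It becomes big after adding $\theta\pi^*L$ for any $\theta>0$. The last sum is exceptional, so an effective representative gives an effective divisor on $X$ with the required orders. This is the step at which it matters that $K_X$ is trivial. We have the following theorem.

\begin{theorem}\label{small}
Suppose that $D$ is big and effective and that $\mu(G_2(D))\le M$. Given finitely many pairs $(E_j,D_j)$ with $D_j\in|D|_2$, and a rational $\theta>0$, there is an effective $\psi\sim_\qq D+\theta L$ such that for all $j$
$$\ord_{E_j}\psi\ge\ord_{E_j}\Big(D+\frac{D_j-D}{n+1}\Big)-(M+2)A(E_j).$$
\end{theorem}

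\subsection{Systems of large multiplicity}

Let $H$ be nef and big on a smooth projective variety $F$. Let $\bb_s(x)$ be the intersection of the supports of all effective $\Gamma\sim_\qq H$ with $\mult_x\Gamma>s$.

We recall the differentiation lemma ([12, Proposition 2.3], [23, Lemma 1.3]). If $x$ is very general and $Z$ is a component of $\bb_s(x)$ through $x$, then
\begin{equation}\label{diff}
\mult_Z\Gamma\ge\mult_x\Gamma-s\quad\mbox{for every effective }\Gamma\sim_\qq H .
\end{equation}
The next lemma is a form of the fibration criterion of [18] and [23].

\begin{lemma}\label{nak}
Suppose that $1\le\dim F\le n$ and $\mu(H)>3^ns>0$. Then there is a fibration of $F$ over a base of positive dimension, determined by $H$ and $s$, with the following property. For very general $x$, every irreducible subvariety of $\bb_s(x)$ through $x$ lies in the fibre through $x$.
\end{lemma}

\noindent\textbf{Proof} Put $s_j=3^js$ for $0\le j\le n$. The dimensions of the sets $\bb_{s_j}(x)$ at a very general $x$ form a nondecreasing sequence in $\{0,\dots,n-1\}$. Let $j$ be the first index at which two consecutive terms agree. Let $Z$ be a component of $\bb_{s_j}(x)$ through $x$ of this dimension. It is also a component of $\bb_{s_{j+1}}(x)$.

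A very general point $y$ of $Z$ is very general in $F$. By (\ref{diff}), $\mult_x\Gamma>s_{j+1}$ implies $\mult_y\Gamma>s_j$. So $\bb_{s_j}(y)\subset\bb_{s_{j+1}}(x)$, and the latter set equals $Z$ near $y$. By dimension, $Z$ is the only component of $\bb_{s_j}(y)$ through $y$.

Thus a very general point $y$ determines a unique such component $Z_y$, and $Z_y$ does not change as $y$ moves generically in it. The rational map $y\mapsto[Z_y]$ to the Chow variety is the required fibration. \hfill$\Box$
\medskip

Now let $H$ be ample on a model $Y_0$ of $X$. Fix rational numbers $a>0$ and $\beta\ge2(n+1)^2$, and put
$$a_j=a\,(3^n(\beta+1))^{-j}.$$
We construct successively finer fibrations with very general fibres $F_0\supset F_1\supset\cdots$, passing to higher models on which they are morphisms. We start with $F_0=Y_0$. If $\mu(H|_{F_j})\le a_j$ we stop. Otherwise we apply Lemma \ref{nak} to the geometric generic fibre with $s=3^{-n}a_j$. The resulting fibration is canonical, so it descends and defines $F_{j+1}\subsetneq F_j$. The process stops at some $J\le n$. Write $F=F_J$, $e=\dim F$ and $a'=a_J$.

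Let $B$ be a resolution of the closure of the family of the $F$'s in the Hilbert scheme of $Y_0$. Let $f_1:Y_1\to B$ be the flat family, where $Y_1\subset Y_0\times B$. Let $Y$ be a model dominating $Y_1$ on which all the fibrations are morphisms, and let $f:Y\to B$ be the induced map. The class
$$P=f_{1*}(H^{e+1})/(H^e\cdot F)$$
is nef, by flatness.

We claim that $\epsilon(P)\ge\beta a'$ if $\dim B>0$. Suppose not. Then for a very general $x$ there is a curve $\gamma$ through $f(x)$ with $P\cdot\gamma<\beta a'\mult_{f(x)}\gamma$. Let $W$ be the component of $f^{-1}(\gamma)$ containing the fibre $F$ through $x$. It has dimension $e+1$, and its multiplicity along $F$ is $\mult_{f(x)}\gamma$. We show by induction that $W\subset F_j$ for all $j\le J$. For $j=J$ this is absurd.

Assume that $W\subset F_j$ with $j<J$. Let $\Gamma\sim_\qq H|_{F_j}$ be effective with
$$\mult_x\Gamma>3^{-n}a_j\ge(\beta+1)a'.$$
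The normal bundle of $F$ in $F_j$ is trivial. So the leading term along $F$ of an equation of a multiple of $\Gamma$ is a nonzero tuple of sections of the same multiple of $H|_F$. Since $\mu(H|_F)\le a'$, it follows that $\mult_F\Gamma>\beta a'$. If $\Gamma$ did not contain $W$, we would get
$$(P\cdot\gamma)(H^e\cdot F)\ge H^e\cdot\Gamma\cdot W\ge\beta a'\,(\mult_{f(x)}\gamma)\,(H^e\cdot F),$$
contrary to the choice of $\gamma$. So every such $\Gamma$ contains $W$, and $W\subset F_{j+1}$ by Lemma \ref{nak}. This proves the claim.

Put $b=\dim B$. If $mP$ generates $k$-jets at a general point, then the determinant of the jet bundle is effective. This determinant is a positive multiple of $mP+\frac k{b+1}K_B$. So 3.1(b) and the claim give
\begin{equation}\label{kb}
-K_B\preceq\frac{n+1}{\beta a'}P .
\end{equation}

Next we bound $f^*P$ from above. If $e=0$ then $f^*P=H$. Let $e>0$. For large and divisible $m$, the sheaf $\mathcal V=f_{1*}\oo(mH)$ is locally free and is generated by $H^0(Y_0,mH)$. Let $N$ be its rank. Apply Lemma \ref{wr} with $k=ma'$ to all $N$-tuples of global sections which are generically bases of $\mathcal V$. Their Wronskians define a nonzero map $f^*\det\mathcal V\to\oo(NmH)\otimes\Lambda$. By Riemann-Roch, $c_1(\mathcal V)/(mN)$ tends to $P/(e+1)$. Hence
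$$\frac1{e+1}f^*P\preceq H+a'(K_Y+\Ex-f^*K_B)\preceq H+a'(K_Y+\Ex)+\frac{n+1}\beta f^*P .$$
Since $\beta\ge2(n+1)^2$, we obtain the following theorem.

\begin{theorem}\label{large}
Let $H$ be ample on a model of $X$, and let $a>0$ and $\beta\ge2(n+1)^2$ be rational. There are a number $a'$ with $a(3^n(\beta+1))^{-n}\le a'\le a$, a higher model $Y$, a fibration $f:Y\to B$ with very general fibre $F$, and a nef divisor $P$ on $B$ such that
$$\mu(H|_F)\le a',\qquad f^*P\preceq2(n+1)\big(H+a'(K_Y+\Ex)\big).$$
If $\mu(H)>a$ then $\dim B>0$. If $\dim B>0$ then $\epsilon(P)\ge\beta a'$ and (\ref{kb}) holds. If $\dim F=0$ then $f^*P=H$.
\end{theorem}

\noindent\textbf{Definition}: A \emph{base system} for $D$ is a subspace $V\subset H^0(Y,kG_2(D))$, for some divisible $k$, such that the image of the rational map defined by $V$ has positive dimension and its hyperplane sections generate $k$-jets at a general point.
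\medskip

Given a base system, pass to a model on which its moving part is free. Let $M_V$ be $1/k$ times a general member of the moving part, and put $Z_V=\pi_*M_V$. Then $D-Z_V$ is $\qq$-linearly equivalent to an effective divisor. Also $\deg Z_V\ge1$, since some member of the moving part has multiplicity at least $k$ at a general point.

From now on we fix
$$\beta_0=6(n+1)^2,\qquad M=(3^n(\beta_0+1))^n .$$

\begin{corollary}\label{push}
If $D$ is big and effective and $\mu(G_2(D))>M$, then $D$ has a base system.
\end{corollary}

\noindent\textbf{Proof} Put $G=G_2(D)$. By perturbing a moving part we find an ample $H\preceq G$ on some model with $\mu(H)>M$. Apply Theorem \ref{large} with $a=M$ and $\beta=\beta_0$. Then $\dim B>0$, $a'\ge1$ and $f^*P\preceq4(n+1)a'G$. So $P'=P/(5(n+1)a')$ has $\epsilon(P')>1$, and $G-f^*P'$ is big. For large and divisible $k$, take for $V$ the product of $f^*H^0(kP')$ with one section of $k(G-f^*P')$. \hfill$\Box$

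\section{Bounded Polarisations}

\subsection{A fixed point lemma}

A function on an algebraic set is called \emph{constructible} if it takes finitely many rational values and has constructible level sets. A map is constructible if its graph is.

\begin{lemma}\label{fix}
Let $\nn\ne\emptyset$ and $\ee$ be complex algebraic sets, let $u,v$ be constructible functions on $\nn\times\ee$, and let $\delta>0$. For $p\in\nn$, regard $u_p$ and $v_p$ as functions on $\ee$, with the supremum norm $\|\cdot\|_\ee$. Suppose that for every $r$ there is a constructible map $\sigma:\nn^r\to\nn$ such that always
$$\Big\|u_{\sigma(p_1,\dots,p_r)}-\frac1r\sum_jv_{p_j}\Big\|_\ee\le\delta .$$
Then there are an integer $r$ and points $p_1,\dots,p_r$ such that
$$\Big\|u_{p_i}-\frac1r\sum_jv_{p_j}\Big\|_\ee\le4\delta\quad\mbox{for every }i.$$
\end{lemma}

\noindent\textbf{Proof} The level sets of the functions $v(\cdot,E)$, $E\in\ee$, form a constructible family of subsets of $\nn$. Such a family has finite Vapnik-Chervonenkis dimension [20]. By [29] there is an $r$ with the following property. For every finitely supported probability measure $\nu$ on $\nn$, the mean $v_\nu=\int v_p\,d\nu$ is within $\delta$ of $\frac1r\sum v_{p_j}$ for some $p_1,\dots,p_r$ in the support of $\nu$. The number $r$ depends only on a bound for this dimension, on $\delta$ and on the set of values of $v$. Fix this $r$ and the corresponding $\sigma$, and suppose that the conclusion fails for $r$.

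All the data, including one point of $\nn$, are defined over a finitely generated subring of $\cc$. The bound on the dimension, the hypothesis on $\sigma$ and the failure of the conclusion are first-order statements. So they remain true over the algebraic closure of the residue field $\ff_q$ at a general closed point of this ring. There $\sigma$ commutes with Frobenius. Hence it maps $\nn(\ff_q)^r$ to the finite nonempty set $\nn(\ff_q)$.

Let $\nu$ be a probability measure on $\nn(\ff_q)$. Give each point $p$ the weight
$$\max\{0,\ 3\delta-\|u_p-v_\nu\|_\ee\}.$$
Applying $\sigma$ to a sample for $\nu$ gives a point $p$ with $\|u_p-v_\nu\|_\ee\le2\delta$. So the weights are not all zero. Normalising them defines a continuous self-map of the simplex of probability measures. By Brouwer's theorem it has a fixed point $\nu$. Every $p$ in the support of this $\nu$ has $\|u_p-v_\nu\|_\ee<3\delta$. A sample $p_1,\dots,p_r$ for $\nu$ therefore satisfies the conclusion. This is a contradiction. \hfill$\Box$

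\subsection{Construction of the centre}

We choose three rational parameters in turn. First take an integer $l\ge1$ with $2^l\ge(4c_Xd)^n$, and put
\begin{equation}\label{lambda}
\lambda=(c_1+1)^l .
\end{equation}
Next take $\eta>0$ sufficiently small in terms of $X$ and $\lambda$. Finally take $\delta>0$ sufficiently small in terms of $X$, $\lambda$ and $\eta$.

Let $m$ be given by Lemma \ref{net}. Let $\nn'$ be the algebraic set of divisors $\Gamma/m$ of degree at most $5\lambda d$, where $\Gamma$ is effective and Cartier. Every effective divisor of degree at most $4\lambda d$ is within $\delta$ of a member of $\nn'$. Let $\nn\subset\nn'$ consist of the members of degree at most $3\lambda d$. For $D\in\nn$ put $D^+=D+\eta L$. This divisor is big.

\medskip
\noindent\textbf{Definition}: A divisor $\psi\in\nn'$ is a \emph{successor} of $D\in\nn$ if one of the following holds.
\begin{itemize}
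\item[(I)] $|[\psi-D^+]|\le2\delta$, and
$$\psi\ge D^++\frac{D'-D^+}{n+1}-(M+3)A$$
for every $D'\in\nn'$ such that $D^+-D'$ is ample and $D'\ge D^+-2A$.
\item[(II)] $|[\psi-D^++Z_V]|\le2\delta$ for some base system $V$ for $D^+$.
\end{itemize}

Every $D\in\nn$ has a successor. If $\mu(G_2(D^+))>M$, then Corollary \ref{push} and Lemma \ref{net} give one of type (II). Suppose that $\mu(G_2(D^+))\le M$. Each $D'$ in (I) becomes a member of $|D^+|_2$ after adding an effective divisor. For each pair $(E,D')$, the requirements of (I) at $E$ define a closed subset of $\nn'$. By Theorem \ref{small} and Lemma \ref{net}, any finitely many of these subsets have a common point. Since $\nn'$ is Noetherian, they all have a common point.

Condition (I) is constructible in $(D,\psi)$, by section 2.1 and Chevalley's theorem. Condition (II) is a countable union of constructible conditions, one for each $k$ in the definition of a base system. A complex algebraic set which is covered by countably many constructible subsets is covered by finitely many of them. So we can choose a constructible set of pairs $(D,\psi)$, with $\psi$ a successor of $D$, which maps onto $\nn$ with finite fibres. Let $\Psi(D)$ be the average of the chosen successors of $D$, divided by $1+\eta/\lambda$.

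Now we set up Lemma \ref{fix}. Stratify $\nn'\times\nn'$ and pass to finite covers of the strata, so that the pairs of divisors have simultaneous log resolutions. Let $\ee$ parametrise the components of the resulting snc divisors. Each divisor $D$ defines the function $\ord_ED/A(E)$ on $\ee$. Add finitely many points to $\ee$, at which this function records the coordinates of $[D]$. We get a constructible function on $\nn'\times\ee$. Clearly $\|\cdot\|_\ee\le\|\cdot\|$. By (\ref{lc}), equality holds on differences of members of $\nn'$. Let $u_D$ and $v_D$ be the functions defined by $D$ and $\Psi(D)$.

A successor has degree at most $(3\lambda+2\eta)d$. So an average of divisors $\Psi(D_j)$ has degree at most $3\lambda d-\lambda\eta d/(\lambda+\eta)$, and Lemma \ref{net} approximates it within $\delta$ by a member of $\nn$.

The approximation can be chosen constructibly. Indeed, at the generic point of an irreducible subvariety $T\subset\nn^r$ the average is defined over $\cc(T)$. So Lemma \ref{net} gives a rational map from $T$ to $\nn$, which has the required property on a dense open subset. Noetherian induction gives the map $\sigma$.

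Lemma \ref{fix} now applies. It gives an average $\bar D$ of divisors $\Psi(D_j)$ with $\|D_j-\bar D\|_\ee\le4\delta$ for all $j$. Comparing with a member of $\nn$ within $\delta$ of $\bar D$, we get $\|D_j-\bar D\|\le6\delta$. Expanding the averages, we have finitely many $D_i\in\nn$, successors $\psi_i$ of them, and rational weights $w_i>0$ of sum one, such that
\begin{equation}\label{equil}
\Big(1+\frac\eta\lambda\Big)\bar D=\sum_iw_i\psi_i,\qquad\|D_i-\bar D\|\le6\delta .
\end{equation}
Our centre is
$$D_*=\bar D+\frac\eta2L,\qquad\mbox{and we put}\quad G=G_1(D_*).$$

Assign to each $\psi_i$ one of its types. Let $w$ be the total weight of type (II), let $V_i$ be the corresponding base systems, and put
$$Z=\frac\lambda\eta\sum_{\mathrm{type\ (II)}}w_iZ_{V_i}.$$
Taking classes in (\ref{equil}) gives $|[\bar D+Z-\lambda L]|\le8\delta\lambda/\eta$. So by the choice of $\eta$ and $\delta$,
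\begin{equation}\label{class}
D_*+Z-\frac\lambda2L\ \mbox{ is ample},\qquad\deg(D_*+Z)\le2\lambda d .
\end{equation}
Since $\deg Z_{V_i}\ge1$, it follows that $w\le2\eta d$.

\subsection{Vanishing orders}

Let $D''\in|D_*|_1$. Choose $D'\in\nn'$ within $\delta$ of it. For every $i$, the class of $D_i^+-D'$ is within $7\delta$ of $\frac\eta2L$, so it is ample. For small $\eta$ and $\delta$, the divisors $D_i^+$, $\bar D$ and $D_*$ are within $1/2$ of one another. Hence $D'\ge D_i^+-2A$. So for each $i$ of type (I),
$$\psi_i\ge\bar D+\frac{D''-D_*}{n+1}-(M+5)A .$$
The $\psi_i$ of type (II) are effective. Substituting in (\ref{equil}), we get
$$\frac{1-w}{n+1}(D''-D_*)\le\Big(w+\frac\eta\lambda\Big)\bar D+(M+5)A .$$
By (\ref{cx}) and (\ref{class}) we have $\bar D\le2c_X\lambda dA$. Also $w\le2\eta d$. For small $\eta$, the first term on the right is therefore at most $A$, and $w\le1/2$. This gives the following theorem.

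\begin{theorem}\label{orders}
Put $C_0=2(n+1)(M+6)$. Every $D''\in|D_*|_1$ satisfies $D''\le D_*+C_0A$.
\end{theorem}

The blow-up of a general point has log discrepancy $n$. So $\mu(G)\le nC_0$, and
\begin{equation}\label{upper}
\vol(G)\le(nC_0)^n .
\end{equation}

\subsection{The volume}

It remains to show that $G$ is not too small. Put $c_2=1+4(n+1)(n+2)$. Fix rational numbers $\beta$ and $a>0$, depending only on $n$, such that
$$\beta\ge2(n+1)^2,\qquad\frac{2c_1c_2}\beta<v_n,\qquad\beta a\le1,\qquad3c_1a<1 .$$
Choose an ample $H\preceq G$ on some model with $H^n\ge\vol(G)/4$. Apply Theorem \ref{large} with these $\beta$ and $a$. We shall show that the fibre $F$ is a point.

Suppose that $e=\dim F>0$. Pass to a model on which all the $V_i$ have free moving part. Let $\Delta_t$ be the boundary attached to $D_*$ in section 3.3, restricted to $F$ where appropriate, and put
$$U(t)=\vol(K_F+\Delta_t).$$
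This is a nonincreasing function of $t$. We reach a contradiction in four steps.

\medskip
\noindent\emph{Step 1: $U(1)<v_n$.} Put $\tau=(n+2)/(\beta a')$. Then
$$G+\tau f^*P\sim_\qq K_{Y/B}+\Delta_1+f^*(K_B+\tau P).$$
If $\dim B>0$, then $K_B+\tau P$ is big by (\ref{kb}). By Lemma \ref{wp}, for divisible $k$ and suitable $j$, the restrictions to $F$ of the sections of $jk(G+\tau f^*P)$ contain the image of $S^jH^0(F,k(K_F+\Delta_1))$. If $B$ is a point this is obvious. Taking $k$ large and passing to moving parts, we find a nef divisor $H'\preceq G+\tau f^*P$ on a higher model with $H'^e\cdot F\ge U(1)/2$.

Theorem \ref{large} gives $f^*P\preceq4(n+1)G$. Since $\beta a'\le1$, we get $H'\preceq\frac{c_2}{\beta a'}G$. By Lemma \ref{dom}, $H'\preceq\frac{c_1c_2}{\beta a'}H$. Finally $H^e\cdot F\le\mu(H|_F)^e\le a'^e$. Therefore
$$U(1)\le2(c_1c_2/\beta)^e<v_n .$$

\noindent\emph{Step 2: each $V_i$ contracts $F$.} The class of $\bar D-D_i+\frac\eta2L$ is ample. Choose an effective $\Gamma_i$ which is $\qq$-linearly equivalent to this divisor. Adding $\Gamma_i+2\bar D$ maps $|D_i^+|_2$ into $|3D_*|_3$. Hence $M_{V_i}\preceq3G$, and $M_{V_i}\preceq3c_1H$ by Lemma \ref{dom}.

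Suppose that the image of $F$ under $V_i$ has positive dimension. Let $x\in F$ be very general. By the jet condition, there is a hyperplane section of multiplicity $k$ at the image of $x$ whose tangent cone does not contain that of the image of $F$. So $M_{V_i}|_F$ is $\qq$-linearly equivalent to an effective divisor of multiplicity at least one at $x$. This gives $\mu(H|_F)\ge1/(3c_1)>a$, which is false.

\medskip
\noindent\emph{Step 3: $U$ decreases slowly somewhere.} Put $t_1=2c_X\lambda d$. By (\ref{cx}) and (\ref{class}), $D_*+Z\le t_1A$. So
$$\pi^*(D_*+Z)\le G_{t_1}(D_*)+\tilde Z .$$
By Step 2, $\tilde Z$ does not meet $F$. So (\ref{class}) gives $t_1^eU(t_1)\ge(\lambda/2)^e$. Hence
$$U(\lambda)\ge U(t_1)\ge(4c_Xd)^{-n}\ge2^{-l}.$$
Put $\rho=c_1+1$. We have $U(1)\le1$ and $\lambda=\rho^l$. So there is a $t\in\{1,\rho,\dots,\rho^{l-1}\}$ with $U(\rho t)\ge U(t)/2$.

\medskip
\noindent\emph{Step 4: $U(t)\ge v_n$ for this $t$.} Put $R=K_F+\Delta_t$ and $R'=K_F+\Delta_{\rho t}$. Let $R=P_\sigma+N_\sigma$ be the divisorial Zariski decomposition [24]. By 3.1(c) there is a nef $H_0\preceq R'\preceq R$ on a modification of $F$ with $H_0^e\ge\vol(R)/4$. By Lemma \ref{dom}, the normalised moving part of each multiple of $R$ is $\preceq c_1H_0$. Pushing forward and taking the limit gives $P_\sigma\preceq c_1R'$. So $\rho R'-P_\sigma$ is big.

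Let $S=\lfloor\Delta_t\rfloor$. Outside $S$, the divisors $\rho\Delta_{\rho t}$ and $\Delta_t$ have the same coefficients. So $\rho R'\le(\rho-1)(K_F+S)+R$. It follows that
$$(\rho-1)(K_F+S)+N_\sigma\quad\mbox{is big.}$$
The divisor $K_F+S$ is $\qq$-linearly equivalent to an effective divisor with support exactly $S$. Hence $N_\sigma$ is supported on $\Delta_t$. Let $\Sigma$ be the reduced union of $S$ and the support of $N_\sigma$. It is snc, and $K_F+\Sigma$ is $\qq$-linearly equivalent to an effective divisor with support exactly $\Sigma$. So $K_F+\Sigma$ is big.

On the other hand $K_F+\Sigma\le R+sN_\sigma$ for large $s$. The function $s\mapsto\vol(R+sN_\sigma)^{1/e}$ is concave, nondecreasing and constant on $[-1,0]$. So it is constant for $s\ge-1$. By Lemma \ref{hmx},
$$U(t)=\vol(R)\ge\vol(K_F+\Sigma)\ge v_n .$$

Steps 1 and 4 contradict each other. So $F$ is a point and $f^*P=H$. We have proved the following theorem.

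\begin{theorem}\label{volume}
Every ample $H\preceq G$ with $H^n\ge\vol(G)/4$ satisfies
$$\epsilon(H)\ge\beta a\,(3^n(\beta+1))^{-n}.$$
The right hand side depends only on $n$.
\end{theorem}

\subsection{Main Results}

Take $H$ as in Theorem \ref{volume}. Then $H^n\ge\epsilon(H)^n$ is bounded below. Since $K_Y+\Ex+H\preceq2G$, its volume is bounded above by (\ref{upper}).

Let $\Gamma\equiv H$ be effective. For rational $\theta>0$ the divisor $(1+\theta)G-\Gamma$ is big. So $\Gamma\le(1+\theta)(G+\frac1k\divi\phi)$ for some section $\phi$ of some $kG$. We have $\ord_EG\le A(E)$ by (\ref{lc}), and $\frac1k\ord_E\phi\le C_0A(E)$ by Theorem \ref{orders}. This proves our main theorem.

\begin{theorem}\label{main}
For every $n$ there is a constant $C$ with the following property. Let $X$ be an $n$-dimensional projective klt variety with $K_X\equiv0$. Then there are a projective resolution $Y\to X$, with reduced exceptional divisor $\Ex$, and an ample $\qq$-divisor $H$ on $Y$ such that
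\begin{itemize}
\item[(a)] $H^n\ge1/C$, and the Seshadri constant of $H$ at a very general point is at least $1/C$;
\item[(b)] $\vol(K_Y+\Ex+H)\le C$;
\item[(c)] $\ord_E\Gamma\le C\,A_X(E)$ for every effective $\qq$-divisor $\Gamma\equiv H$ and every prime divisor $E$ over $X$.
\end{itemize}
\end{theorem}

The constant is explicit in terms of $n$ and $v_n$. Part (c) says that Tian's $\alpha$-invariant of $H$, measured with the Calabi-Yau volume form, is at least $1/C$. The same bound then holds for the stability threshold of [15].

For a nonzero rational function $\phi$ on $X$, let $\deg_H\phi$ be the intersection number of $H^{n-1}$ with the divisor of poles of $\phi$ on $Y$.

\begin{corollary}\label{func}
For every nonzero $\phi\in\cc(X)$ and every $E$ over $X$,
$$|\ord_E\phi|\le nC^2\deg_H(\phi)\,A_X(E).$$
In particular $|\phi|^{2s}$ is integrable for the Calabi-Yau measure whenever $nC^2\deg_H(\phi)\,|s|<1$.
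\end{corollary}

\noindent\textbf{Proof} We may assume that $\phi$ is not constant. On a higher model it is a morphism to $\pp^1$. A fibre $\Phi$ is nef, so $\Phi\preceq nC\deg_H(\phi)H$ by 3.1(d) and part (a). Hence any larger rational multiple of $H$ has an effective representative containing $\Phi$. Apply part (c) to the fibres over $0$ and $\infty$. The integrability condition is that $A_X(E)+s\ord_E\phi>0$ for the divisors of a log resolution. \hfill$\Box$

\begin{corollary}
Let $X$ be a Calabi-Yau orbifold and $X_{(g)}$ a twisted sector. Then
$$v_g(\Gamma)\le C\iota_{(g)},\qquad|v_g(\phi)|\le nC^2\iota_{(g)}\deg_H\phi$$
for all effective $\Gamma\equiv H$ and all nonzero $\phi\in\cc(X)$. The constants do not depend on the orders of the local groups.
\end{corollary}

\noindent\textbf{Proof} Combine (\ref{age}) with Theorem \ref{main} and Corollary \ref{func}. \hfill$\Box$
\medskip

\noindent\textbf{Remark} Theorem \ref{main} does not by itself bound orbifold Hodge numbers. The resolution $Y$ may contain curves of very small $H$-degree, and we have no bound for its Betti numbers. By Batyrev's formula [2], it would be enough to find a log resolution whose discrepancy strata are bounded in number and have bounded Betti numbers. We have not done this. We also do not claim that $H$ can be taken on $X$ itself.

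\subsection{An Example}

For the toric hypersurfaces of [3] and [26] one can use an integral polarisation, since there are finitely many families in each dimension. Here is a sequence of orbifolds for which denominators appear.

Let $S$ be a K3 surface with Picard lattice $\zz h\oplus\zz E$, where $h^2=2q$, $h\cdot E=0$ and $E^2=-2$. We may take $h$ nef and $E$ a smooth rational curve. Contracting $E$ gives a Calabi-Yau orbifold $X$ with one twisted sector. Its degree shifting number is $1$ and its valuation is $\ord_E$. Every big Weil divisor on $X$ has volume at least $2q$, which is unbounded.

Let $\Gamma\ne E$ be an irreducible curve on $S$, of class $kh-jE$. From $\Gamma^2\ge-2$ we get $0\le j\le k\sqrt{2q}$. If $\Gamma$ has a point of multiplicity $r$, then $r(r-1)\le\Gamma^2+2$, and so $r\le2k\sqrt{2q}$. Every effective divisor numerically equivalent to $h$ is a convex combination of divisors $(\Gamma+jE)/k$. So its multiplicity at each point is at most $3\sqrt{2q}$.

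Put $H=h/\lceil\sqrt{2q}\,\rceil$. Then $1/4\le H^2\le1$ and $\vol(K_S+E+H)=H^2$. Every effective divisor numerically equivalent to $H$ has multiplicity at most $3$ everywhere. Hence its order along any valuation is at most three times the log discrepancy. Subtracting a small multiple of $E$ makes $H$ ample and preserves these bounds up to an arbitrarily small error. Here the genus formula supplies the estimate at special points. In higher dimensions its place is taken by the fixed point of section 5.2.

\section*{Bibliography}

\begin{itemize}
\item[{[1]}] J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968).
\item[{[2]}] V.~Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, in Integrable Systems and Algebraic Geometry, World Scientific, 1998.
\item[{[3]}] V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994).
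\item[{[4]}] C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).
\item[{[5]}] C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023).
\item[{[6]}] C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).
\item[{[7]}] H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).
\item[{[8]}] S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).
\item[{[9]}] F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004).
\item[{[10]}] F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019).
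\item[{[11]}] J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992).
\item[{[12]}] L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).
\item[{[13]}] L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009).
\item[{[14]}] O.~Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. \textbf{75} (2017).
\item[{[15]}] K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).
\item[{[16]}] D.~Greb, S.~Kebekus and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).
\item[{[17]}] C.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).
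\item[{[18]}] J.-M.~Hwang and J.~Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. \textbf{325} (2003).
\item[{[19]}] Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of $SL(3,\cc)$}, in Higher Dimensional Complex Varieties, de Gruyter, 1996.
\item[{[20]}] M.~Laskowski, \emph{Vapnik-Chervonenkis classes of definable sets}, J. London Math. Soc. \textbf{45} (1992).
\item[{[21]}] R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.
\item[{[22]}] E.~Lupercio and M.~Poddar, \emph{The global McKay-Ruan correspondence via motivic integration}, Bull. London Math. Soc. \textbf{36} (2004).
\item[{[23]}] M.~Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. \textbf{357} (2005).
\item[{[24]}] N.~Nakayama, \emph{Zariski-decomposition and Abundance}, MSJ Memoirs \textbf{14}, 2004.
\item[{[25]}] OpenAI, \emph{Uniform pluricanonical Iitaka fibrations}, preprint, 2026.
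\item[{[26]}] M.~Poddar, \emph{Orbifold Hodge numbers of Calabi-Yau hypersurfaces}, arXiv preprint, 2001.
\item[{[27]}] S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006).
\item[{[28]}] \emph{Uniform indices and effective Iitaka fibrations}, arXiv:2612.25064.
\item[{[29]}] V.~Vapnik and A.~Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971).
\item[{[30]}] K.~Xu, \emph{Picard ranks and Hodge numbers of Calabi-Yau varieties}, arXiv:2611.30618.
\item[{[31]}] T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compositio Math. \textbf{140} (2004).
\end{itemize}

\end{document}
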